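\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\newcommand{\MM}{\mathfrak M}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ff}{\mathbb F}
\newcommand{\aaa}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ul}{\underline}
\newcommand{\str}{\mathrm{str}}
\newcommand{\pt}{\mathrm{pt}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
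\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\title{Semi-simple Inertia without Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrend and Ronagh proved that the semi-simple inertia operator on the
motivic Hall algebra is diagonalizable after a localization. We give a
short proof, which also shows that the localization is unnecessary. The
product of the equivariant Grothendieck rings of all symmetric groups
acts on the Hall algebra. Semi-simple inertia is the action of the
sequence of tori $\Gm^n$, and idempotents of Burnside rings supply the
eigenprojections. We also recover the grading of the Hall algebra and
its compatibility with the Hall product.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $R$ be a noetherian ring, and let $\MM$ be a moduli stack of objects
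in an $R$-linear category, such as coherent sheaves on a projective
scheme or representations of a quiver. The automorphisms of an object of
$\MM$ are the units of an algebra. Behrend and Ronagh \cite{BR}
axiomatized this feature under the name {\em algebroid}.

\subsubsection{The motivic Hall algebra}

Algebroids over $\MM$ span a version $K(\MM)$ of Joyce's motivic Hall
algebra. It is a module over $\qq[q]$, where $q$ is the class of the
affine line. Replacing an algebroid by the stack of its semi-simple
units defines an operator on $K(\MM)$, which is called
$I^{\circ,\mathit{ss}}$ in \cite{BR} and will be called $I$ here. (The
definitions are recalled in Section~\ref{sec-alg}.) The main theorem of
\cite{BR}, conjectured by Bridgeland, says that $I$ is diagonalizable on
$K(\MM)(q)=K(\MM)\otimes_{\qq[q]}\qq(q)$.

\subsubsection{Example}

Let $\MM$ be the stack of vector bundles, $T\subset\GL_2$ the diagonal
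torus, and $N$ its normalizer. Give $B\GL_2$ the algebra of all
matrices, and $BT$ and $BN$ the algebra of diagonal matrices. A
non-scalar semi-simple automorphism of a plane determines an unordered
pair of lines. Such automorphisms therefore contribute equally to
$I[B\GL_2]$ and to $I[BN]$, and only the scalars survive in the
difference. Next, $T$ is $\aaa^2$ with the origin and two punctured axes
removed, and $N$ exchanges the axes. This gives
$$I[BN]=(q^2-1)[BN]-(q-1)[BT]\,.$$
Since $I[BT]=(q-1)^2[BT]$, the three summands of
\begin{equation}\label{gl2}
[B\GL_2]=\big([B\GL_2]-[BN]\big)+\big([BN]-\tfrac12[BT]\big)+\tfrac12[BT]
\end{equation}
are eigenvectors, with eigenvalues $q-1$, $q^2-1$ and $(q-1)^2$. In
\cite{BR} they are written with coefficients in $\qq(q)$. The
coefficients in (\ref{gl2}) do not involve $q$ at all, which suggests
that the eigenprojections have a purely combinatorial origin.

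\subsubsection{Results}

For a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of an integer
$n\geq0$, put $\ell(\lambda)=\ell$ and
$$Q_\lambda=\prod_i(q^{\lambda_i}-1)\,.$$
These polynomials are distinct: the largest part of $\lambda$ is the
largest order of a root of unity at which $Q_\lambda$ vanishes, and one
continues by induction.

\begin{introthm}[Diagonalizability]\label{thm1}
There is a decomposition of $\qq[q]$-modules
$$K(\MM)=\bigoplus_\lambda K^\lambda(\MM)\,,$$
indexed by all partitions, such that $I$ acts on $K^\lambda(\MM)$ as the
scalar $Q_\lambda$. For strict algebroids, the same holds after extending
scalars to $\qq(q)$.
\end{introthm}

Tensoring with $\qq(q)$ gives \cite[Theorem~1]{BR}. Passing to the
$\qq[q]_{(q-1)}$-submodule of $K(\MM)(q)$ generated by $K(\MM)$ gives the
sharper version in \cite[Section~2.2]{BR}. Both of these modules are
torsion free, so in them the summands are exactly the eigenspaces. Every
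$Q_\lambda$ occurs as soon as $\MM$ has direct sums and a non-zero object
(Proposition~\ref{occur}).

The proof has three steps.
\begin{enumerate}
\item A semi-simple unit is a decomposition of $1$ into idempotents,
labelled by distinct points of $\Gm$. Other kinds of labels define other
operators on $K(\MM)$.
\item Two commuting decompositions have a common refinement. As a
result, these operators form an action of the ring
$\Lambda=\prod_n\Lambda(\Sigma_n)$, where $\Lambda(\Sigma_n)$ is the
Grothendieck ring of varieties with an action of the symmetric group.
The operator $I$ is the action of $([\Gm^n])_n$.
\item In $\Lambda(\Sigma_n)$ we have
$[\Gm^n]=\sum_{\lambda\vdash n}Q_\lambda\,\epsilon_\lambda$, where the
$\epsilon_\lambda$ are orthogonal idempotents with sum $1$.
\end{enumerate}

The same operators give the two structure theorems that accompany
diagonalizability, \cite[Theorems~2 and~3]{BR}. Let $E_n$ be the operator
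given by decompositions of $1$ into $n$ ordered non-zero idempotents.

\begin{introthm}[Grading]\label{thm2}
Put $K^r(\MM)=\bigoplus_{\ell(\lambda)=r}K^\lambda(\MM)$. The projections
$\pi_r$ onto these summands satisfy
$$\sum_r t^r\pi_r=\sum_n\binom tn E_n\,.$$
If $\MM$ has direct sums, the commutative product satisfies
$K^r(\MM)\cdot K^s(\MM)\subset K^{r+s}(\MM)$.
\end{introthm}

\begin{introthm}[The Hall product]\label{thm3}
Let $\MM$ be an exact linear algebraic stack. For $\xi\in K^r(\MM)$ and
$\eta\in K^s(\MM)$, we have
$$\xi\ast\eta-\xi\cdot\eta\in\bigoplus_{k<r+s}K^k(\MM)\,.$$
\end{introthm}

\subsubsection{Discussion}

The proof in \cite{BR} puts $I$ into triangular form. It stratifies
algebroids into gerbes whose centres and primitive central idempotents
are well behaved, and passes to Galois covers. It diagonalizes the $E_n$
using a filtration by split central rank. It then constructs an
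algebroid structure on a quotient of the semi-simple inertia by a torus,
and studies the resulting operator using a second filtration, by central
type. Each filtration needs a local finiteness argument, and the
denominators are differences of eigenvalues. The companion paper
\cite{BR2} also uses filtrations, for inertia operators on other
Grothendieck groups of stacks.

The argument below uses no centres, gerbes, Galois covers or filtrations
of $K(\MM)$, and it writes down the eigenprojections directly. It assumes
no result of \cite{BR}. Apart from the strict variant, the proof of
Theorem~\ref{thm1} is complete at the end of Section~\ref{sec-torus}.

Several ingredients are borrowed. The stacks $E_nX$, and the device of
stratifying a permutation representation by supports, are used in
\cite{BR}. Our proof of Theorem~\ref{thm3} is a shortened form of the one
given there: taking $t$ to be an integer removes the combinatorics of
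covering numbers. Species are due to Joyal \cite{Joyal}. For species of
sets, the product $\boxtimes$ and the identity (\ref{hat}) below belong to
the theory of the modified arithmetic product of Maia and M\'endez
\cite{MM}. The idempotents of Burnside rings are classical
\cite{Solomon}. Lemma~\ref{torus} is a form of the formula of R\"okaeus
\cite{Rokaeus} and Bergh \cite{Bergh} for the class of a quasi-split
torus. The group $\Lambda$ and its elements $([Z^n])_n$ also appear in
\cite{Bergh}, following Bouc, with a different multiplication. What we
add is the action of $\Lambda$ on $K(\MM)$, and the recognition of $I$
within it.

The grading in Theorem~\ref{thm2} is the counterpart of Joyce's virtual
rank \cite{Joyce}. Bu, Ib\'a\~nez N\'u\~nez and Kinjo \cite{BIK} treat
virtual rank for general stacks, and give a simpler proof of Joyce's no
poles theorem. Virtual rank records only the order of $Q_\lambda$ at
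$q=1$, so it does not separate the eigenvalues of $I$. We do not revisit
the applications to Hall algebra logarithms and to integration in
\cite{BR}.

\section{Algebroids and their decompositions}

Stacks are algebraic and locally of finite type over $R$. Sheaves live
on big \'etale sites, and `locally' means \'etale locally. A {\em variety}
is a separated $R$-scheme of finite type, and $\pt=\Spec R$. Quotients
are stack quotients. We write $\ul n=\{1,\ldots,n\}$.

\subsection{Algebroids}\label{sec-alg}

We recall the definitions of \cite{BR}.

A {\bf finite type algebra} on a stack $X$ is a sheaf of $\OO_X$-algebras
$A$ whose underlying module is the dual of a coherent sheaf $\NN$. Thus
$A_x=\Hom(x^\ast\NN,\OO_U)$ for an object $x:U\to X$, and $A$ is
represented by $\Spec_X\Sym\NN$. Linear and bilinear maps respect the
gradings of symmetric algebras, so they are transposes of maps of
coherent sheaves. In particular, the multiplication is the transpose of
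a map $\NN\to\NN\otimes\NN$. Also, the centralizer of finitely many
sections is dual to a cokernel, and hence is a finite type algebra.

An {\bf algebroid} is a stack $X$ with a finite type algebra $A=A_X$ and
a homomorphism from $A^\times$ to the inertia group of $X$, which is an
open immersion, and through which $A^\times$ acts on $A$ by conjugation.
It is {\bf strict} if $A^\times$ is the whole inertia group. A morphism of
algebroids $Y\to X$ is a morphism of stacks together with a homomorphism
$A_Y\to A_X|_Y$ compatible with the maps to inertia. It is
{\bf representable} if this homomorphism is a monomorphism, and
{\bf inert} if it is an isomorphism. For $X$ of finite type, let $\rk X$
be the largest dimension of a fibre of $A$.

Fix an algebroid $\MM$, for example a linear algebraic stack with the
endomorphism algebras of its objects. A {\bf stack function} is a
representable morphism of algebroids $X\to\MM$ with $X$ of finite type.
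The $\qq$-vector space $K(\MM)$ is generated by the isomorphism classes
$[X]$ of stack functions, with two kinds of relations:
\begin{itemize}
\item $[X]=[Z]+[X\setminus Z]$ for a closed substack $Z\subset X$, where
both pieces carry the restriction of $A$;
\item $[Y]=[W\times X]$ for an inert morphism $Y\to X$ which is a fibre
bundle with fibre $W$ and special structure group.
\end{itemize}
We set $q[X]=[\aaa^1\times X]$. Using only strict algebroids, one obtains
a module $K^\str(\MM)$.

Suppose that $A$ is a vector bundle. A section $a\in A_x$ is
{\bf semi-simple} if the subalgebra $\OO_U[a]$ is a subbundle with reduced
geometric fibres, that is, a subbundle which is \'etale over $\OO_U$. The
{\bf semi-simple inertia} $IX$ is the stack of pairs $(x,a)$ with $a$ a
semi-simple unit. Its algebra is the centralizer of $a$. By the
flattening stratification of $\NN$, stack functions for which $A$ is a
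vector bundle span $K(\MM)$, and the operator $I$ is determined by
$I[X]=[IX]$ for these. (That it is well defined also follows from
Lemmas~\ref{twist} and~\ref{spectral}.)

\subsection{Labelled decompositions}

Let $X$ be a stack function, with algebra $A$.

\begin{lem}\label{clopen}
For $x:U\to X$, the zero scheme of an idempotent $e\in A_x$ is open and
closed in $U$.
\end{lem}
\begin{proof}
Its ideal is $\mathcal J=e(x^\ast\NN)$, which is of finite type. From
$e=e^2$ we get $\mathcal J=\mathcal J^2$. By Nakayama's lemma, $\mathcal J$
is zero or the unit ideal near each point.
\end{proof}

\begin{defn}
A {\bf decomposition} of $x$ is a finite set $S\subset A_x$ of nowhere
vanishing orthogonal idempotents with sum $1$. Let $E_nX$ be the stack of
objects $x$ with an ordered decomposition $e=(e_1,\ldots,e_n)$. For a
variety $V$ with an action of the symmetric group $\Sigma_n$, put
$$X\langle V\rangle=(E_nX\times V)/\Sigma_n\,.$$
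We equip both stacks with the centralizer of $e_1,\ldots,e_n$ in $A$,
which does not depend on the ordering.
\end{defn}

The stack $E_nX$ is locally closed in the $n$-th fibre power of $A$ over
$X$. The members of a decomposition are linearly independent in every
fibre, so $E_nX$ is empty for $n>\rk X$. Note that
$E_nX=X\langle\Sigma_n\rangle$.

\begin{lem}\label{twist}
{\rm(i)} $X\langle V\rangle$ is a stack function of rank at most $\rk X$.
It is strict if $X$ is strict and $\Sigma_n$ acts freely on $V$.

{\rm(ii)} The rule $[X]\mapsto[X\langle V\rangle]$ defines a
$\qq[q]$-linear operator on $K(\MM)$. This operator is additive when $V$ is
cut into an invariant closed subvariety and its complement. It is
multiplied by $q^r$ when $V$ is replaced by an equivariant vector bundle
of rank $r$ over $V$.
\end{lem}
\begin{proof}
(i) The group $\Sigma_n$ acts freely on the fibres of $E_nX\to X$, so
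$X\langle V\rangle\to X$ is representable and of finite type. The
automorphisms of an object $(x,e,v)$ are the automorphisms $g$ of $x$
with $(ge,v)=\sigma(e,v)$ for a locally constant permutation $\sigma$,
which is then unique. Those with $\sigma=1$ form an open subgroup, which
is the whole group if the action on $V$ is free. As $A_x^\times$ acts by
conjugation, the intersection of this subgroup with the open subgroup
$A_x^\times$ is the group of units of the centralizer of $e$. The
remaining assertions hold because the centralizer is a subalgebra of
$A$.

(ii) If $Y\to X$ is inert, then $Y\langle V\rangle\to X\langle V\rangle$
is its base change, and is inert. So the relations in $X$ are respected.
An equivariant map $W\to V$ induces an inert morphism
$X\langle W\rangle\to X\langle V\rangle$. By descent, it is a closed
immersion, an open immersion or a vector bundle if $W\to V$ is one.
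\end{proof}

\subsubsection{Species}

A {\bf species} $F$ is a functor from finite sets and bijections to
varieties. Equivalently, it is a sequence of $\Sigma_n$-varieties
$F(\ul n)$, $n\geq0$. Put
$$F(X)=\coprod_{n}X\langle F(\ul n)\rangle\,.$$
Locally, a section of $F(X)\to X$ over $x:U\to X$ is a decomposition $S$
of $x$ together with a {\em label} $U\to F(S)$. Its algebra is the
centralizer of $S$. Since $F(X)$ is a sheaf over $X$, canonical
constructions with such pairs glue.

For a variety $Z$, the {\bf configuration species} $C_Z$ assigns to $S$ the
complement of all the diagonals in $Z^S$.

\begin{lem}\label{spectral}
We have $C_\pt(X)=X$. If $A$ is a vector bundle, then $C_{\Gm}(X)=IX$, as
algebroids over $X$.
\end{lem}
\begin{proof}
The first claim says that $X=E_0X\amalg E_1X$, which is
Lemma~\ref{clopen} for $e=1$.

For the second, send a decomposition $S$ with label $(z_e)_{e\in S}$ to
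the unit $a=\sum z_e e$. The set $S$ spans a subbundle of $A$, isomorphic
to the algebra $\OO_U^S$. The differences of the $z_e$ are invertible, so
each $e\in S$ is a polynomial in $a$, by Lagrange interpolation. Hence
$\OO_U[a]=\OO_U^S$. Thus $a$ is semi-simple, and has the same centralizer
as $S$.

Conversely, if $a$ is a semi-simple unit, the finite \'etale algebra
$\OO_U[a]$ is locally a product of copies of $\OO_U$. The identity elements
of the factors form a decomposition, which is locally unique. The
coordinates of $a$ are distinct at every point because $a$ generates this
algebra, and non-zero because $a$ is a unit. The two constructions are
mutually inverse.
\end{proof}

We regard a partition $P$ of a finite set $S$ as its set of blocks, so
that there is a surjection $S\to P$. For species $F$ and $F'$, define
$$(F\boxtimes F')(S)=\coprod_{(P,P')}F(P)\times F'(P')\,,$$
where $(P,P')$ runs over the pairs of partitions of $S$ for which
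$S\to P\times P'$ is injective.

\begin{lem}\label{compose}
We have $F(F'(X))=(F\boxtimes F')(X)$, as algebroids over $X$.
\end{lem}
\begin{proof}
Locally, a section of $F(F'(X))$ over $x$ consists of two decompositions
$P$ and $P'$ of $x$ which commute with each other, with labels in $F(P)$
and $F'(P')$. The products $ee'$, for $e\in P$ and $e'\in P'$, are
orthogonal idempotents with sum $1$. By Lemma~\ref{clopen}, locally each
of them is zero or nowhere zero, and those of the second kind form a
decomposition $S$. Every member of $P$ or $P'$ is the sum of a non-empty
subset of $S$. In this way $P$ and $P'$ become partitions of $S$, with
$S\to P\times P'$ injective. The inverse construction takes a
decomposition $S$ with two such partitions, and sums over blocks.
Finally, an element of $A$ commutes with $S$ if and only if it commutes
with $P$ and $P'$.
\end{proof}

\section{The spectrum of semi-simple inertia}

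For a finite group $G$, let $\Lambda(G)$ be the $\qq$-vector space
generated by isomorphism classes of $G$-varieties, with the relations
$[V]=[Z]+[V\setminus Z]$ for invariant closed $Z\subset V$, and
$[W]=[\aaa^r\times V]$ for equivariant vector bundles $W\to V$ of rank
$r$. Here $G$ acts trivially on $\aaa^r$. The product of varieties makes
$\Lambda(G)$ a commutative $\qq[q]$-algebra. Put
$$\Lambda=\prod_{n\geq0}\Lambda(\Sigma_n)\,,$$
with componentwise multiplication. A species $F$ has a class
$[F]=([F(\ul n)])_n\in\Lambda$.

\subsection{The action of $\Lambda$}

For a species $F$, put $\widehat F(S)=\coprod_PF(P)$, where $P$ runs over
all partitions of $S$. Two partitions $P,P'$ of $S$ have a coarsest common
refinement, given by the image of $S\to P\times P'$. Sorting the pairs
$(P,P')$ by this refinement, we find
\begin{equation}\label{hat}
\widehat F(S)\times\widehat{F'}(S)=\widehat{F\boxtimes F'}(S)\,.
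\end{equation}
For a variety $Z$, stratify $Z^n$ by the number $m$ of distinct
coordinates. The strata are invariant. Up to nilpotents, which the
relations ignore, the $m$-th stratum is the disjoint union of the $C_Z(P)$
over the partitions $P$ of $\ul n$ with $m$ blocks. Hence
\begin{equation}\label{power}
[\widehat{C_Z}]=([Z^n])_n\,.
\end{equation}

\begin{prop}\label{action}
There is a homomorphism of $\qq[q]$-algebras
$$\rho:\Lambda\longrightarrow\End_{\qq[q]}K(\MM)$$
such that $\rho[\widehat F]\,[X]=[F(X)]$ for every species $F$, and such
that $\rho(v)[X]$ depends only on the components $v_n$ with
$n\leq\rk X$.
\end{prop}
\begin{proof}
By Lemma~\ref{twist}, the formula
$\Phi(v)[X]=\sum_{n\leq\rk X}[X\langle v_n\rangle]$ defines a
$\qq[q]$-linear map $\Phi:\Lambda\to\End_{\qq[q]}K(\MM)$, with
$\Phi[F]\,[X]=[F(X)]$.

The operation $F\mapsto\widehat F$ induces a $\qq[q]$-linear map
$\zeta:\Lambda\to\Lambda$, namely
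$$\zeta(v)_n=v_n+\sum_{m<n}\Surj(\ul n,\ul m)\times_{\Sigma_m}v_m\,.$$
It respects the relations because
$\Surj(\ul n,\ul m)\times_{\Sigma_m}V$ is a disjoint union of copies of
$V$. Solving recursively for $v_n$ shows that $\zeta$ is bijective, on
$\Lambda$ and on each quotient
$\Lambda_{\leq d}=\prod_{n\leq d}\Lambda(\Sigma_n)$. Put
$\rho=\Phi\circ\zeta^{-1}$. It has the two stated properties, and
$\rho(1)=\rho[\widehat{C_\pt}]=\id$ by (\ref{power}) and
Lemma~\ref{spectral}.

It remains to check that $\rho(v)\rho(w)[X]=\rho(vw)[X]$. Let $d=\rk X$.
As $\rho(w)[X]$ is a combination of stack functions of rank at most $d$,
both sides are bilinear functions of the images of $v$ and $w$ in
$\Lambda_{\leq d}$. This space is spanned by the classes $[F]$, and hence
by the classes $\zeta[F]=[\widehat F]$. For $v=[\widehat F]$ and
$w=[\widehat{F'}]$, the left side is $[F(F'(X))]$, and the right side is
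$[(F\boxtimes F')(X)]$ by (\ref{hat}). They agree by Lemma~\ref{compose}.
\end{proof}

Combining this with (\ref{power}) and Lemma~\ref{spectral}, we obtain:

\begin{cor}\label{inertia}
We have $I=\rho\big(([\Gm^n])_n\big)$.\qed
\end{cor}

\subsection{The class of the torus}\label{sec-torus}

For a subgroup $H\subset G$, restriction and the induction
$\Ind_H^GV=G\times_HV$ respect our relations. They satisfy the projection
formula $a\cdot\Ind_H^Gb=\Ind_H^G(\Res_Ha\cdot b)$.

Let $\Omega(G)$ be the Grothendieck ring of finite $G$-sets, tensored with
$\qq$. It maps to $\Lambda(G)$, and it has a basis $[G/L]$ indexed by the
conjugacy classes of subgroups. The {\em marks} $[S]\mapsto\#S^H$ are ring
homomorphisms $\Omega(G)\to\qq$. If the conjugacy classes of subgroups are
listed by increasing order, the matrix $\#(G/L)^H$ is triangular with
non-zero diagonal. So the marks identify $\Omega(G)$ with a product of
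copies of $\qq$. Let $\epsilon_H$ be the idempotent whose mark is $1$ at
the conjugates of $H$, and $0$ elsewhere. Comparing marks gives
\begin{equation}\label{marks}
\epsilon_H\,[S]=\#S^H\,\epsilon_H\,,\qquad\text{and}\qquad
\Res_L\epsilon_H=0\quad\text{for }L\subsetneq H\,.
\end{equation}

\begin{lem}\label{torus}
Suppose that the orbits of $H\subset\Sigma_n$ on $\ul n$ have sizes
$\lambda_1,\ldots,\lambda_\ell$. Then
$\epsilon_H\,[\Gm^n]=Q_\lambda\,\epsilon_H$ in $\Lambda(\Sigma_n)$.
\end{lem}
\begin{proof}
Let $\mathfrak a\subset\Lambda(H)$ be the span of the classes induced from
proper subgroups of $H$. It is an ideal, by the projection formula. For
an orbit $O$, cut the representation $\aaa^O$ into the tori $\Gm^J$, where
$J\subset O$ is the set of non-zero coordinates. The tori in the
$H$-orbit of $\Gm^J$ form a variety induced from the stabilizer of $J$.
Only $J=\varnothing$ and $J=O$ are fixed by $H$, so
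$$q^{\#O}=[\aaa^O]\equiv1+[\Gm^O]\mod\mathfrak a\,.$$
Multiplying over the orbits, we see that $\delta=[\Gm^n]-Q_\lambda$
satisfies $\Res_H\delta\in\mathfrak a$. Therefore
$$\#(\Sigma_n/H)^H\,\epsilon_H\,\delta=\epsilon_H\,[\Sigma_n/H]\,\delta
=\epsilon_H\Ind_H^{\Sigma_n}\Res_H\delta=0\,,$$
because $\epsilon_H$ annihilates every class induced from a subgroup
$L\subsetneq H$, by (\ref{marks}) and the projection formula. The integer
$\#(\Sigma_n/H)^H$ is positive, so $\epsilon_H\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1} for $K(\MM)$]
For $\lambda\vdash n$, let $\epsilon_\lambda$ be the sum of the
$\epsilon_H$ over the conjugacy classes of subgroups $H\subset\Sigma_n$
with orbit sizes $\lambda$. Regard it as an element of $\Lambda$ whose
other components are zero. The $\epsilon_\lambda$ are orthogonal
idempotents, and those with $\lambda\vdash n$ add up to the identity of
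$\Lambda(\Sigma_n)$.

By Proposition~\ref{action}, the $\rho(\epsilon_\lambda)$ are orthogonal
projections, and
$$[X]=\sum_{n\leq\rk X}\ \sum_{\lambda\vdash n}\rho(\epsilon_\lambda)[X]\,.$$
So $K(\MM)$ is the direct sum of their images $K^\lambda(\MM)$. By
Corollary~\ref{inertia} and Lemma~\ref{torus},
$I\rho(\epsilon_\lambda)=Q_\lambda\,\rho(\epsilon_\lambda)$.
\end{proof}

\begin{ex}
For $X=B\GL_2$ we have $E_1X=X$, $E_2X=BT$ and $E_2X/\Sigma_2=BN$, and the
other $E_nX$ are empty. In degrees $1$ and $2$, the elements
$\zeta^{-1}\epsilon_{(1)}$, $\zeta^{-1}\epsilon_{(2)}$ and
$\zeta^{-1}\epsilon_{(1,1)}$ have components
$$(1,-1)\,,\qquad\big(0,1-\tfrac12[\Sigma_2]\big)\,,\qquad
\big(0,\tfrac12[\Sigma_2]\big)\,.$$
Applying $\Phi$ gives the three summands in (\ref{gl2}).
\end{ex}

\begin{rmk}
All constructions took place over $X$, and the map $X\to\MM$ was never
used. So the proof applies equally to non-representable stack functions.
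\end{rmk}

\subsection{Complements}

\subsubsection{Strict algebroids}

\begin{proof}[Proof of Theorem~\ref{thm1} for $K^\str(\MM)(q)$]
Define $\Lambda'(\Sigma_n)$ in the same way as $\Lambda(\Sigma_n)$, but using
only free actions. Let $\Sigma_n$ act on $\GL_n$ by permuting the rows.
Then $[V]\mapsto[V\times\GL_n]$ maps $\Lambda(\Sigma_n)$ to
$\Lambda'(\Sigma_n)$. Choose the columns of an invertible matrix one at a
time. The $(i+1)$-st column ranges over the complement of an equivariant
subbundle of rank $i$ in an equivariant vector bundle of rank $n$. Hence
$$[V\times\GL_n]=\gamma_n[V]\,,\qquad
\gamma_n=\prod_{i=0}^{n-1}(q^n-q^i)\,,$$
in $\Lambda(\Sigma_n)$, and also in $\Lambda'(\Sigma_n)$ if $V$ is free. So
the natural map $\Lambda'(\Sigma_n)(q)\to\Lambda(\Sigma_n)(q)$ is an
isomorphism.

Call a species free if all the actions are free. The species $C_Z$ are
free. If $F$ and $F'$ are free, then so is $F\boxtimes F'$: a permutation
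of $S$ fixing a point of $F(P)\times F'(P')$ acts trivially on $P$ and on
$P'$, and hence on $S\subset P\times P'$. By Lemma~\ref{twist}, free
actions preserve strictness, and so define operators $\Phi(v)$ on
$K^\str(\MM)(q)$ for all
$v\in\prod_n\Lambda'(\Sigma_n)(q)=\prod_n\Lambda(\Sigma_n)(q)$. The classes
of free species span every $\Lambda_{\leq d}(q)$. The proof of
Proposition~\ref{action} therefore goes through with free species only,
and gives an action of $\prod_n\Lambda(\Sigma_n)(q)$ on $K^\str(\MM)(q)$.
We conclude with the same idempotents $\epsilon_\lambda$.
\end{proof}

\subsubsection{Occurrence of the eigenvalues}

If $A_\MM=0$, then $I$ is the identity, so some hypothesis is needed for
all summands to be non-zero.

\begin{prop}\label{occur}
Let $\MM$ be a linear algebraic stack with direct sums and a non-zero
object. Then every $Q_\lambda$ is an eigenvalue of $I$, both on $K(\MM)(q)$
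and on $K^\str(\MM)(q)$.
\end{prop}
\begin{proof}
Let $\lambda\vdash n$. Choose a nowhere zero object $M$ of $\MM$ over a
non-empty variety $U$. The group $N=\Gm^n\rtimes\Sigma_n$ acts on
$M^{\oplus n}$. This makes $X=U\times BN$, with the algebra of diagonal
matrices, a stack function. Suppose that its $\lambda$-component vanishes
in $K(\MM)(q)$. By Theorem~\ref{thm1}, there is then a polynomial
$p\in\qq[q,z]$ with $p(q,Q_\lambda)\neq0$ and $p(q,I)[X]=0$ in $K(\MM)$.

The last equation follows from finitely many relations. Forget the maps
to $\MM$, change base to the residue field of a point of $U$, spread out
over a finitely generated subring, and specialize. The equation then
holds for algebroids over a finite field over which $U$ has a point.

For an extension $\ff_s$ of this field, let $c(Y)$ count the isomorphism
classes of $y\in Y(\ff_s)$ with $A_y\cong\prod_i\ff_{s^{\lambda_i}}$, each
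weighted by $1/\#\mathrm{Aut}(y)$. Special groups are connected
\cite{Serre}, and torsors under a connected algebraic group over a finite
field are trivial \cite{Lang}. So $c$ respects the relations, and
$c(qY)=s\,c(Y)$. The algebra of $X$ is commutative and \'etale, so
$c(I^jX)=Q_\lambda(s)^j\,c(X)$. A $\Sigma_n$-torsor whose Frobenius has
cycle type $\lambda$ shows that $c(X)>0$. Hence $p(s,Q_\lambda(s))=0$ for
infinitely many $s$, which is a contradiction.

For the strict case, the frame bundle of $A_X$ is a strict stack function,
with class $\gamma_n[X]$ in $K(\MM)$. The map $K^\str(\MM)(q)\to K(\MM)(q)$
commutes with $I$, so this stack function also has a non-zero
$\lambda$-component.
\end{proof}

\section{The order filtration}

\subsection{The grading}

For an integer $t\geq1$, let $D_tX$ be the stack of objects of $X$ with a
$t$-tuple of orthogonal idempotents adding up to $1$, where now zeros are
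allowed. Its algebra is their centralizer. By Lemma~\ref{clopen} we may
discard the zeros and record the positions of the other entries. So
$D_tX=C_{\ul t}(X)$, and as operators
\begin{equation}\label{dt}
D_t=\sum_n\binom tnE_n=\rho\big(([\ul t^{\,n}])_n\big)\,.
\end{equation}
If $\MM$ has direct sums, the commutative product is
$[X]\cdot[Y]=[X\times Y]$. Here $X\times Y$ carries the algebra
$A_X\times A_Y$, and maps to $\MM$ by direct sum.

\begin{proof}[Proof of Theorem~\ref{thm2}]
A subgroup of $\Sigma_n$ with $r$ orbits has $t^r$ fixed points on
$\ul t^{\,n}$. By (\ref{marks}) and (\ref{dt}), $D_t$ acts on $K^r(\MM)$ as
$t^r$. This proves the formula for all positive integers $t$. When applied
to a given element, both sides are polynomials in $t$, so the formula
holds identically. Moreover, $K^r(\MM)$ is the $2^r$-eigenspace of $D_2$,
and $D_2(X\times Y)=D_2X\times D_2Y$. Hence the product is graded.
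\end{proof}

Since $t^r=\sum_n\binom tn\#\Surj(\ul r,\ul n)$, the operator $E_n$ acts on
$K^r(\MM)$ as $\#\Surj(\ul r,\ul n)$. Thus the $K^r(\MM)$ are the joint
eigenspaces of the $E_n$, which is how \cite{BR} defines them, and
$\ker E_{r+1}=\bigoplus_{k\leq r}K^k(\MM)$.

\begin{rmk}
For strict algebroids, too, the grading exists over $\qq$. Define the
$\pi_r$ on $K^\str(\MM)$ by expanding $D_t=\sum t^r\pi_r$. Multiplying
commuting idempotents gives $D_sD_t=D_{st}$, and $D_1=\id$. Comparing
coefficients shows that the $\pi_r$ are orthogonal projections with sum
$\id$. The proof above shows that the product is graded, and identifies
the image of $\pi_r$ over $\qq(q)$ with the sum of the eigenspaces for
which $\ell(\lambda)=r$.
\end{rmk}

\subsection{The Hall product}

Let $\MM$ be an exact linear algebraic stack, as in \cite[Section~3]{BR}.
In particular, its objects over any scheme form an exact category, and
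the short exact sequences form an algebraic stack of finite type over
$\MM\times\MM$. Write $M_x$ for the image in $\MM$ of an object $x$ of a
stack function, so that $A_x\subset\End(M_x)$.

The Hall product $X\ast Y$ is the stack of objects $x$ of $X$ and $y$ of
$Y$, together with a short exact sequence $M_x\to M\to M_y$. It maps to
$\MM$ through $M$. Its algebra consists of the endomorphisms $g$ of the
sequence whose components $g'$ on $M_x$ and $g''$ on $M_y$ lie in $A_x$
and $A_y$. We use the same notation $g=(g',g'')$ in the algebra of
$X\times Y$.

\begin{lem}\label{divisible}
For $\xi,\eta\in K(\MM)$ and $p\geq0$, the function
$$t\longmapsto E_p\big(D_t\xi\ast D_t\eta-D_t\xi\cdot D_t\eta\big)$$
is a polynomial with coefficients in $K(\MM)$, divisible by $t^{p+1}$.
\end{lem}
\begin{proof}
We may take $\xi=[X]$ and $\eta=[Y]$. Let $Z$ be $X\ast Y$ or $X\times Y$,
and let $Z_t$ be $D_tX\ast D_tY$ or $D_tX\times D_tY$, respectively. An
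object of $E_pZ_t$ is an object of $Z$ with a decomposition
$(g_1,\ldots,g_p)$, and with $t$-tuples $(e_j)$ in $A_x$ and $(f_j)$ in
$A_y$ which commute with the $g_i'$ and the $g_i''$, respectively. Pass to
the products $g_i'e_j$ and $g_i''f_j$. The two tuples then amount to a way
of writing each $g_i'$ and each $g_i''$ as an ordered sum of $t$
orthogonal idempotents. Discarding the zero terms gives
$$[E_pZ_t]=\sum_{\alpha,\beta\in\mathbb Z_{\geq0}^p}\
\prod_{i=1}^p\binom t{\alpha_i}\binom t{\beta_i}\,[Z_{\alpha,\beta}]\,.$$
Here $Z_{\alpha,\beta}$ classifies objects of $E_pZ$ in which $g_i'$ and
$g_i''$ are written as ordered sums of $\alpha_i$ and $\beta_i$ nowhere
zero orthogonal idempotents. Its algebra is the centralizer of all these
data. It does not depend on $t$, and it is empty for all but finitely
many $(\alpha,\beta)$.

If $\alpha_i=\beta_i=0$ for some $i$, then $Z_{\alpha,\beta}$ is empty,
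because $g_i'=0$ and $g_i''=0$ imply $g_i=g_i^2=0$. Each non-zero entry of
$(\alpha,\beta)$ contributes a factor $t$ to the coefficient. So modulo
$t^{p+1}$ we need only consider the terms in which, for every $i$, exactly
one of $\alpha_i$ and $\beta_i$ is non-zero.

For such a term, $g=\sum_{\alpha_i>0}g_i$ satisfies $g'=1$ and $g''=0$. It
therefore splits the sequence, and identifies $M$ with $M_x\oplus M_y$.
All the $g_i$, and all elements of the algebra of
$(X\ast Y)_{\alpha,\beta}$, commute with $g$, and so are diagonal. Hence
$(X\ast Y)_{\alpha,\beta}$ and $(X\times Y)_{\alpha,\beta}$ are isomorphic
stack functions, and these terms cancel in the difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Put $\theta=\xi\ast\eta-\xi\cdot\eta$. The polynomial in
Lemma~\ref{divisible} is $t^{r+s}E_p\theta$, so $E_p\theta=0$ for all
$p\geq r+s$. By Theorem~\ref{thm2}, the polynomial
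$\sum_kt^k\pi_k\theta$ has degree less than $r+s$.
\end{proof}

Thus the Hall product respects the filtration by the subspaces
$\bigoplus_{k\leq r}K^k(\MM)$, and the associated graded algebra is
$K(\MM)$ with its commutative product.

\end{document}
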